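\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{MainThm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\sSL}{\mathsf{SL}}
\newcommand{\sGL}{\mathsf{GL}}
\newcommand{\sPSL}{\mathsf{PSL}}
\newcommand{\sSp}{\mathsf{Sp}}
\newcommand{\sPSp}{\mathsf{PSp}}
\newcommand{\MCG}{\mathsf{MCG}}
\newcommand{\Teich}{\mathsf{Teich}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Xmax}{\mathcal X^{\mathrm{max}}}
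\newcommand{\Mm}{\mathcal M}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[An area inequality and maximal components]{An area inequality and the complex structure on maximal components in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alessandrini and Collier proved that the maximal components of the character variety of a rank two Lie group of Hermitian type carry a complex structure preserved by the mapping class group. We give a short proof of this theorem, singular points included.

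The main difficulty is the uniqueness of the equivariant minimal surface. We deduce it from an elementary inequality: the area of an equivariant spacelike surface in pseudo-hyperbolic space is at most the $\partial$-energy of any equivariant map to the Riemannian symmetric space. This takes the place of the cyclic surfaces and of the maximum principle in the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$ and write $\Gamma=\pi_1(S)$. As in \cite{AC}, the letter $\sG$ always stands for a connected real semi-simple algebraic group. The conjugacy classes of reductive representations $\Gamma\to\sG$ form the character variety $\Xx(\Gamma,\sG)$, on which the mapping class group $\MCG(S)$ acts. When $\sG$ is of Hermitian type, the representations with largest Toledo number form a union of connected components $\Xmax(\Gamma,\sG)$.

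For $\sG=\sPSL(2,\R)$, uniformization identifies $\Xmax(\Gamma,\sG)$ with the Teichm\"uller space $\Teich(S)$, and so makes it a complex manifold on which $\MCG(S)$ acts holomorphically. Our purpose is to give a simpler proof of the following generalization, which is the main theorem of Alessandrini and Collier \cite{AC}.

\begin{MainThm}\label{thm:main}
Let $\sG$ be of Hermitian type and of real rank two. Then $\Xmax(\Gamma,\sG)$, with its usual topology, has the structure of a complex analytic space on which $\MCG(S)$ acts by biholomorphisms. Moreover, there is an equivariant holomorphic map
\[\Xmax(\Gamma,\sG)\to\Teich(S)\]
whose fiber over $\Sigma$ is the moduli space of maximal $\sG$-Higgs bundles on $\Sigma$ with vanishing Hopf differential.
\end{MainThm}

\begin{Remark}
For $\sPSp(4,\R)$ and $\sSp(4,\R)$ these fibers are computed explicitly in \cite[\S4--5]{AC}. The computations concern one Riemann surface at a time, and we neither use nor repeat them.
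\end{Remark}

\subsection{Labourie's conjecture and an area inequality}

For a reductive representation $\rho$ and $\Sigma\in\Teich(S)$, let $\Ee_\rho(\Sigma)$ be the least energy of a $\rho$-equivariant map from $\widetilde\Sigma$ to the symmetric space of $\sG$. The critical points of $\Ee_\rho$ correspond to equivariant branched minimal surfaces. Labourie \cite{LabEnergy} proposed using them to attach a Riemann surface to $\rho$. The heart of Theorem \ref{thm:main} is that, in rank two, there is no choice to be made.

\begin{MainThm}\label{thm:unique}
Let $\sG$ be of Hermitian type and of real rank two. For every maximal representation $\rho:\Gamma\to\sG$, the function $\Ee_\rho$ has exactly one critical point.
\end{MainThm}

For $\sPSp(4,\R)$ this was proved in \cite{Collier,AC}, using Labourie's cyclic surfaces \cite{LabCyclic}. That proof needs an infinitesimal rigidity theorem, the connectedness of the space of minimal surfaces over each component, and a separate study of the Zariski closures at singular points.

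The general case is due to Collier, Tholozan and Toulisse \cite{CTT} (see also \cite{Toulisse}), and their work is the closest to ours. They reduce to $\sSO_0(2,n)$ and turn each minimal surface into a maximal spacelike surface in pseudo-hyperbolic space. Following Bonsante and Schlenker \cite{BS}, they then compare two such surfaces by a maximum principle on their product. Since this product is not cocompact, the surfaces must first be controlled at infinity, which is done through the Anosov limit curve.

We keep the reduction and the spacelike surfaces of \cite{CTT}, but we compare the surfaces by their areas. The terms in the next statement are defined in Sections \ref{sec:SO} and \ref{sec:ineq}.

\begin{MainThm}\label{thm:area}
Let $\rho:\Gamma\to\sSO_0(2,n)$ be a representation and let $u$ be a $\rho$-equivariant spacelike surface. For every $\Sigma\in\Teich(S)$ and every smooth $\rho$-equivariant map $f$ from $\widetilde\Sigma$ to the symmetric space, the $\partial$-energy $E'(f)$ satisfies
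\[\Area(u)\leq E'(f)~.\]
\end{MainThm}

Neither $u$ nor $f$ is required to solve an equation. The proof uses only a map of degree one and the Cauchy--Schwarz inequality. On the other hand, if $\rho$ is maximal, every minimal surface $f$ determines a spacelike surface $u$ for which equality holds. Two minimal surfaces therefore give
\[\Area(u_1)\leq E'(f_2)=\Area(u_2)\leq E'(f_1)=\Area(u_1)~,\]
and equality in Cauchy--Schwarz forces them to agree. The argument treats all components at once, and it makes no distinction between smooth and singular points.

\begin{Remark}
We have not found Theorem \ref{thm:area} in the literature. For a product of two surfaces, Markovi\'c \cite{Markovic} derived uniqueness from a different integral inequality, of Reich--Strebel type.
\end{Remark}

\subsection{Higgs bundles over Teichm\"uller space}

The passage from Theorem \ref{thm:unique} to Theorem \ref{thm:main} follows the strategy of \cite[\S7]{AC}. One realizes $\Xmax(\Gamma,\sG)$ as the zero set of the Hopf differential in a universal moduli space of Higgs bundles.

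\begin{MainThm}\label{thm:universal}
For every $\sG$, the topological space $\Teich(S)\times\Xx(\Gamma,\sG)$ has an $\MCG(S)$-invariant structure of reduced complex analytic space such that
\begin{enumerate}
\item the projection to $\Teich(S)$ is holomorphic, and its fiber over $\Sigma$ is the moduli space of $\sG$-Higgs bundles on $\Sigma$,
\item the Hopf differential is a holomorphic map to $T^*\Teich(S)$.
\end{enumerate}
\end{MainThm}

Like \cite{AC}, we derive this from Simpson's results for complex groups \cite{Simpson}. The difference is that we pass to the real form before taking the quotient; see Remark \ref{rem:order}. Analytic constructions of universal moduli spaces were given recently by Collier, Toulisse and Wentworth \cite{CTW} for stable Higgs bundles, and by Cao \cite{Cao} for $\sSL(r,\C)$. The paper \cite{CTW} also revisits Theorem \ref{thm:unique} on the stable locus, by means of a pseudo-K\"ahler form.

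The results we quote are Theorems \ref{thm:BIW}, \ref{thm:energy}, \ref{thm:Simpson} and \ref{thm:Luna}, together with the poly-stability of the Higgs bundle of a harmonic map. All of them hold in every rank. No result of \cite{AC} or \cite{CTT} is assumed.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation. Theorems \ref{thm:area} and \ref{thm:unique} are proved in Section \ref{sec:unique}, and Theorems \ref{thm:universal} and \ref{thm:main} in Section \ref{sec:complex}.

\section{Maximal representations and harmonic maps}\label{sec:prelim}

This section collects the background, and writes the derivative of an equivariant map for $\sSO_0(2,n)$ in a convenient form.

\subsection{Maximal representations}

Our convention means that $\sG$ is the identity component of the real points of a connected semi-simple algebraic group $\sG_\C$. Fix a maximal compact subgroup $\sH<\sG$, with Cartan decomposition $\fg=\fh\oplus\fm$, and an invariant metric on $\sG/\sH$. With the quotient topology, $\Xx(\Gamma,\sG)$ is Hausdorff \cite{RS}.

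If $\sG$ is of Hermitian type, we scale the metric so that each irreducible factor of $\sG/\sH$ has minimal holomorphic sectional curvature $-1$. Let $\omega$ be the K\"ahler form. The \emph{Toledo number} of $\rho$ is $\frac1{2\pi}\int_Sf^*\omega$, where $f:\widetilde S\to\sG/\sH$ is any smooth $\rho$-equivariant map. The representation is \emph{maximal} if this number equals $(2g-2)\rk(\sG)$.

\begin{Theorem}[{\cite[Theorem 5]{BIW}}]\label{thm:BIW}
A maximal representation is reductive and preserves a maximal tube type subdomain of $\sG/\sH$.
\end{Theorem}

Such a subdomain is a totally geodesic complex submanifold of the same rank as $\sG/\sH$, and its induced metric is the normalized one.

\subsection{The energy function}

The energy of an equivariant map $f:\widetilde\Sigma\to\sG/\sH$ is $\frac12\int_\Sigma\|df\|^2$. Its \emph{Hopf differential} is the $(2,0)$-part of the pullback metric, and $f$ is called \emph{conformal} if this vanishes. When $f$ is harmonic, the Hopf differential lies in $H^0(\Sigma,K^2)=T^*_\Sigma\Teich(S)$, where $K$ is the canonical bundle.

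\begin{Theorem}\label{thm:energy}
Let $\rho:\Gamma\to\sG$ be a representation.
\begin{enumerate}
\item \textup{(\cite{Donaldson,Corlette})} A $\rho$-equivariant harmonic map $\widetilde\Sigma\to\sG/\sH$ exists if and only if $\rho$ is reductive. The harmonic maps are the minimizers of the energy.
\item \textup{(\cite{SU,SY,Wentworth})} If $\rho$ is reductive, then $\Ee_\rho$ is differentiable. Its differential at $\Sigma$ is a fixed nonzero multiple of the Hopf differential $q(\Sigma,\rho)$ of any such harmonic map.
\item \textup{(\cite{LabEnergy}, \cite[Corollary 1.6]{HS})} If $\rho$ is maximal, then $\Ee_\rho$ is proper.
\end{enumerate}
\end{Theorem}

\subsection{The group $\sSO_0(2,n)$}\label{sec:SO}

Let $\langle\ ,\ \rangle$ be the form of signature $(2,n)$ on $\R^{2,n}$. The symmetric space of $\sSO_0(2,n)$ is the space $\Dd_n$ of positive definite planes, with the Hilbert--Schmidt metric on $T_P\Dd_n\cong\Hom(P^\perp,P)$. Since $\Dd_n$ is contractible, these planes can be oriented continuously, in two ways. We fix one.

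Let $f:\widetilde\Sigma\to\Dd_n$ be smooth and $\rho$-equivariant. It splits the flat $\R^{2,n}$-bundle over $\Sigma$ as $P\oplus N$, where $P_x=f(x)$ and $N_x=f(x)^\perp$. The flat connection decomposes as
\[d=\nabla+A~,\]
where $\nabla$ is a metric connection preserving the summands, and the $1$-form $A$ is skew-symmetric and exchanges them. The block $A:N\to P$ represents $df$. The Toledo number is proportional to the Euler number of $P$. For a maximal representation the latter is $\pm(2g-2)$, and in this case \emph{we choose the orientation of the planes for which it is $2-2g$}.

On $N$ we use the positive definite product $s\cdot t=-\langle s,t\rangle$. Both products are extended complex bilinearly, and $|s|^2=s\cdot\bar s$ for $s\in N_\C$. Given an oriented orthonormal local frame $e_1,e_2$ of $P$, put $\eps=\frac12(e_1-ie_2)$, so that
\[\langle\eps,\eps\rangle=0\qquad\text{and}\qquad\langle\eps,\bar\eps\rangle=\tfrac12~.\]
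This gives a $\nabla$-parallel splitting $P_\C=L\oplus L^{-1}$, with $L=\C\eps$ and $L^{-1}=\C\bar\eps$. The degree of $L$ is the Euler number of $P$.

Write $A=\Phi+\overline\Phi$ with $\Phi$ of type $(1,0)$. In a holomorphic coordinate $z$, there are local sections $a,b$ of $N_\C$ such that
\begin{equation}\label{eq:Phi}
\Phi s=\big((a\cdot s)\,\eps+(b\cdot s)\,\bar\eps\big)\,dz\quad(s\in N_\C)~,\qquad \Phi\bar\eps=\tfrac12a\,dz~.
\end{equation}
The first formula defines $a$ and $b$, and the second follows by skew-symmetry. The Hopf differential of $f$ is $(a\cdot b)\,dz^2$. Writing $d^2z=\frac i2dz\wedge d\bar z$, the energy of $f$ is $\int_\Sigma(|a|^2+|b|^2)\,d^2z$, and its \emph{$\partial$-energy} is
\[E'(f)=\int_\Sigma|a|^2\,d^2z~.\]

For a real vector $s\in N$, the frame $e_1,e_2$ identifies the linear map $As:T\Sigma\to P$ with the $\C$-valued form $(a\cdot s)\,dz+\overline{(b\cdot s)}\,d\bar z$. The pullback of the area form of $P$ is therefore
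\begin{equation}\label{eq:Jac}
(As)^*\mathrm{vol}_P=\big(|a\cdot s|^2-|b\cdot s|^2\big)\,d^2z~.
\end{equation}

Finally, $\nabla^{0,1}$ makes $L$ and $N_\C$ holomorphic bundles, and $f$ is harmonic exactly when $\Phi$ is holomorphic. In that case $(L\oplus N_\C\oplus L^{-1},\Phi)$ is a poly-stable Higgs bundle of degree zero \cite{Hitchin,SimpsonVHS}. In particular, it has no $\Phi$-invariant holomorphic subbundle of positive degree.

\section{Uniqueness of the minimal immersion}\label{sec:unique}

We first prove the area inequality. We then show that minimal surfaces realize equality in it, and deduce Theorem \ref{thm:unique}.

\subsection{Spacelike surfaces and the area inequality}\label{sec:ineq}

\begin{Definition}
A \emph{$\rho$-equivariant spacelike surface} is a smooth map $u:\widetilde S\to\R^{2,n}$ such that
\begin{itemize}
\item $\langle u,u\rangle=-1$, and $u(\gamma x)=\pm\rho(\gamma)u(x)$ for all $\gamma\in\Gamma$,
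\item at each point, $du$ is an orientation preserving isomorphism onto a positive definite plane.
\end{itemize}
The induced metric descends to $S$. We denote its area form by $dA_u$ and its total area by $\Area(u)$.
\end{Definition}

For $P\in\Dd_n$, let $\pr_P$ be the orthogonal projection onto $P$. Since $P^\perp$ is negative definite,
\begin{equation}\label{eq:expand}
\langle\pr_Pv,\pr_Pv\rangle\geq\langle v,v\rangle\qquad\text{for all }v\in\R^{2,n}~.
\end{equation}
Hence $\pr_P:P'\to P$ is invertible for every $P'\in\Dd_n$. It preserves orientation because $\Dd_n$ is connected, and so its Jacobian is at least $1$.

The next lemma is a form of the familiar fact that complete spacelike surfaces are graphs; compare \cite[\S3]{CTT}.

\begin{Lemma}\label{lem:graph}
Let $u$ be a $\rho$-equivariant spacelike surface. For each $P\in\Dd_n$ there is exactly one point $p(P)\in\widetilde S$ with $u(p(P))\in P^\perp$. The map $p:\Dd_n\to\widetilde S$ is smooth and equivariant.
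\end{Lemma}

\begin{proof}
The metric induced by $u$ is complete because $S$ is compact. By \eqref{eq:expand}, the metric induced by $\pr_P\circ u:\widetilde S\to P$ is at least as large, so it is complete too. Thus $\pr_P\circ u$ is a covering of the plane $P$, hence a diffeomorphism, and $p(P)$ is the preimage of $0$. Smoothness follows from the implicit function theorem, and equivariance from uniqueness.
\end{proof}

The following proposition contains Theorem \ref{thm:area}.

\begin{Proposition}\label{prop:area}
Let $u$ be a $\rho$-equivariant spacelike surface and let $f:\widetilde\Sigma\to\Dd_n$ be smooth and $\rho$-equivariant. Set $h=p\circ f$ and $s=u\circ h$. Then $h$ descends to a map $S\to S$ homotopic to the identity, $s$ is a unit section of $N$ over $\widetilde\Sigma$, and
\[\Area(u)\ \leq\ \int_\Sigma|a\cdot s|^2\,d^2z\ \leq\ E'(f)~.\]
\end{Proposition}

\begin{proof}
The map $h:\widetilde S\to\widetilde S$ commutes with $\Gamma$, so it descends to a map homotopic to the identity. By the definition of $p$, the vector $s(x)$ is a unit vector of $N_x$. It is equivariant up to sign, so the middle integral makes sense.

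Since $s$ is a section of $N$, the $P$-component of $ds$ is $As$. In other words,
\[As=\pr_P\circ\,du\circ dh~.\]
Let $\kappa\geq1$ be the Jacobian of $\pr_P$ on the tangent plane of $u$ at $h(x)$. By \eqref{eq:Jac},
\[h^*dA_u=\kappa^{-1}\big(|a\cdot s|^2-|b\cdot s|^2\big)\,d^2z\ \leq\ |a\cdot s|^2\,d^2z\ \leq\ |a|^2\,d^2z~.\]
As $h$ has degree one, the left side integrates to $\Area(u)$.
\end{proof}

\subsection{The spacelike surface of a minimal immersion}

The surface in the next proposition was found by Baraglia \cite{Baraglia} for Hitchin representations into $\sSO_0(2,3)$, and in \cite{CTT} in general. The first step of the proof is the usual stability argument for maximal Higgs bundles, as in \cite[\S4]{AC}. In the second step, Stokes' theorem replaces the theory of cyclic Higgs bundles.

\begin{Proposition}\label{prop:surface}
Let $\rho:\Gamma\to\sSO_0(2,n)$ be maximal and let $f:\widetilde\Sigma\to\Dd_n$ be $\rho$-equivariant, harmonic and conformal. There is a $\rho$-equivariant spacelike surface $u$ such that, locally, $a=\lambda u$ for a nowhere zero function $\lambda$, and the metric induced by $u$ is $|\lambda|^2|dz|^2$. In particular, this metric is in the conformal class $\Sigma$ and $\Area(u)=E'(f)$.
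\end{Proposition}

\begin{proof}
\emph{Step 1: $a\cdot a$ has no zeros.} By maximality, $LK$ has degree zero. The section $\alpha=a\otimes\eps\,dz$ of $N_\C\otimes LK$ is holomorphic, so $\alpha\cdot\alpha$ is a holomorphic section of the degree zero line bundle $(LK)^2$. It suffices to show that it does not vanish identically.

Suppose it does. Let $M\subset N_\C$ be the holomorphic subbundle generated by the image of $\alpha:(LK)^{-1}\to N_\C$. Either $M=0$, or $M$ is a line bundle of nonnegative degree. By \eqref{eq:Phi}, $\Phi$ maps $L^{-1}$ into $M\otimes K$. Since $a\cdot a=0$, it also maps $M$ into $L^{-1}\otimes K$. So $L^{-1}\oplus M$ is invariant and has degree at least $2g-2>0$, which contradicts poly-stability.

We may thus divide $\alpha$ by a square root $\lambda\,\eps\,dz$ of $\alpha\cdot\alpha$ on $\widetilde\Sigma$. The result $u=a/\lambda$ is a holomorphic section of $N_\C$, equivariant up to sign. It satisfies
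\[u\cdot u=1~,\qquad a\cdot u=\lambda~,\qquad \bar a\cdot u=\bar\lambda|u|^2~,\qquad b\cdot u=0~,\]
where the last equation is the conformality of $f$. The first equation gives
\[|u|^2=1+2|\mathrm{Im}\,u|^2~.\]

\emph{Step 2: $u$ is real and $\nabla$-parallel.} Regard $u$ as a map to $\R^{2,n}\otimes\C$. By \eqref{eq:Phi} and $\nabla_{\bar z}u=0$, its ordinary derivatives are
\begin{equation}\label{eq:du}
u_z=\nabla_zu+\lambda\,\eps~,\qquad u_{\bar z}=\bar\lambda|u|^2\,\bar\eps+(\bar b\cdot u)\,\eps~.
\end{equation}
The $1$-form $\langle u,d\bar u\rangle$ descends to $\Sigma$, and its exterior derivative is
\[\big(\langle u_z,\overline{u_z}\rangle-\langle u_{\bar z},\overline{u_{\bar z}}\rangle\big)\,dz\wedge d\bar z~.\]
We substitute \eqref{eq:du}, recalling that $\langle\ ,\ \rangle$ is negative on $N$. Stokes' theorem gives
\[\int_\Sigma\Big(|\nabla_zu|^2+\tfrac12|\lambda|^2\big(|u|^4-1\big)+\tfrac12|\bar b\cdot u|^2\Big)\,d^2z=0~.\]
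The three terms are nonnegative, so they all vanish. Hence $|u|=1$, which means that $u$ is real, and \eqref{eq:du} becomes
\[du=\lambda\,dz\,\eps+\bar\lambda\,d\bar z\,\bar\eps=\mathrm{Re}(\lambda\,dz)\,e_1+\mathrm{Im}(\lambda\,dz)\,e_2~.\]
This is an orientation preserving isomorphism onto $P$, and it induces the metric $|\lambda|^2|dz|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

\begin{Proposition}\label{prop:SO}
Let $\rho:\Gamma\to\sSO_0(2,n)$ be maximal. If $f_i:\widetilde\Sigma_i\to\Dd_n$, for $i=1,2$, are $\rho$-equivariant conformal harmonic maps, then $\Sigma_1=\Sigma_2$ in $\Teich(S)$.
\end{Proposition}

\begin{proof}
Let $u_1,u_2$ be the spacelike surfaces given by Proposition \ref{prop:surface}, numbered so that $\Area(u_2)\leq\Area(u_1)$. Apply Proposition \ref{prop:area} to $u_1$ and $f_2$. Here $a=\lambda u_2$ and $s=u_1\circ h$, so
\[\Area(u_1)\ \leq\ \int_S(u_2\cdot s)^2\,dA_{u_2}\ \leq\ \Area(u_2)~.\]
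Both inequalities must be equalities. Since $u_2$ and $s$ are real unit sections of $N$, it follows that $u_1\circ h=\pm u_2$.

Thus $h:S\to S$ is a local isometry from the metric of $u_2$ to the metric of $u_1$. Being homotopic to the identity, it is an orientation preserving isometry. So $h$ is a biholomorphism $\Sigma_2\to\Sigma_1$ homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Theorem \ref{thm:energy}(3), $\Ee_\rho$ attains its minimum, so a critical point exists.

Let $T\subset\sG/\sH$ be the invariant subdomain of Theorem \ref{thm:BIW}. The nearest point projection onto $T$ is equivariant and $1$-Lipschitz, so it takes energy minimizers to energy minimizers. By Theorem \ref{thm:energy}, any two critical points $\Sigma_1,\Sigma_2$ therefore admit equivariant conformal harmonic maps $\widetilde\Sigma_i\to T$.

The rank two Hermitian symmetric spaces of tube type are the spaces $\Dd_n$ with $n\geq2$, the bidisc being $\Dd_2$. With our normalization, $T$ is holomorphically isometric to one of them, up to a constant factor. The isometry group of $\Dd_n$ has finitely many components, and its identity component is the quotient of $\sSO_0(2,n)$ by a central subgroup of order at most two. Every class in $H^2(S,\Z_2)$ vanishes on a connected double cover. Hence there is a finite cover $S'\to S$ such that the action of $\pi_1(S')$ on $T$ lifts to $\sSO_0(2,n)$.

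The lift is maximal, because the Toledo number and the Euler characteristic are both multiplied by the degree of the cover. By Proposition \ref{prop:SO}, $\Sigma_1$ and $\Sigma_2$ have the same image in $\Teich(S')$. As $\Teich(S)\to\Teich(S')$ is injective, $\Sigma_1=\Sigma_2$.
\end{proof}

\section{The invariant complex structure}\label{sec:complex}

In this section we construct the complex structure of Theorem \ref{thm:universal} in local charts, and then deduce Theorem \ref{thm:main}. Until the last proof, $\sG$ need not be of Hermitian type.

Let $\sigma$ be the conjugation of $\sG_\C$ which defines $\sG$, and let $\theta$ be the holomorphic extension of the Cartan involution. The fixed group $\sU$ of $\tau=\sigma\theta$ is a maximal compact subgroup of $\sG_\C$. The identity components of $\sG_\C^\sigma$ and $\sG_\C^\theta$ are $\sG$ and $\sH_\C$. We have $i\fu=i\fh\oplus\fm$, and the polar decompositions
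\begin{equation}\label{eq:polar}
\sG_\C=\sU\exp(i\fu)~,\qquad\sG=\sH\exp(\fm)~,\qquad\sH_\C=\sH\exp(i\fh)~.
\end{equation}

\subsection{Framed Higgs bundles}

Consider a smooth projective family $C\to B$ of genus $g$ curves with a section $\xi$, such that the variety $B$ is \'etale over the moduli stack of curves. Every curve occurs in such a family, by \cite{DM} and because smooth morphisms have sections \'etale locally. Over a small ball $B_0\subset B$, choose a marking of the fibers by $S$. This identifies $B_0$ with an open subset of $\Teich(S)$, and each $\pi_1(C_t,\xi(t))$ with $\Gamma$. We call these data a \emph{chart}.

A \emph{framed $\sG_\C$-Higgs bundle} on $C_t$ is a triple $(\Pp,\varphi,e)$. Here $\Pp$ is a holomorphic principal $\sG_\C$-bundle, $\varphi\in H^0(\Pp[\fg_\C]\otimes K)$, and $e$ is a point of $\Pp$ over $\xi(t)$. Replacing $\sG_\C$ and $\fg_\C$ by $\sH_\C$ and $\fm_\C$ defines \emph{framed $\sG$-Higgs bundles}. Semi-stability refers to the Higgs vector bundle given by a faithful representation of $\sG_\C$. A \emph{harmonic metric} is a reduction of $\Pp$ to $\sU$ whose Chern connection $\nabla$ makes $\nabla+\varphi-\tau\varphi$ flat.

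We need two more pieces of notation.
\begin{itemize}
\item $R^{\sU}$ is the set of framed $\sG_\C$-Higgs bundles on the curves $C_t$, $t\in B_0$, which have a harmonic metric containing $e$.
\item $W\subset B_0\times\Hom(\Gamma,\sG_\C)$ is the set of pairs $(t,\rho)$ for which some $\rho$-equivariant harmonic map $\widetilde C_t\to\sG_\C/\sU$ sends the base point to the coset $\sU$.
\end{itemize}

\begin{Theorem}[Simpson]\label{thm:Simpson}
For every chart the following hold.
\begin{enumerate}
\item Semi-stable framed $\sG_\C$-Higgs bundles on the fibers of $C\to B$ have no nontrivial automorphisms, and they have a fine moduli scheme $R$ over $B$. The action of $\sG_\C$ on frames has a quasi-projective good quotient $R\git\sG_\C$. The closed orbits are those of the Higgs bundles which have a harmonic metric.
\item Holonomy is a $\sU$-equivariant homeomorphism $\hol:R^{\sU}\to W$.
\item The maps $R^{\sU}\to(R\git\sG_\C)|_{B_0}$ and $W\to B_0\times\Xx(\Gamma,\sG_\C)$ are proper.
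\item A harmonic metric is determined by its value at $\xi(t)$. If $Y\in i\fu$, and $x$ and $\exp(Y)x$ both lie in $R^{\sU}$ or both lie in $W$, then $\exp(\R Y)$ fixes $x$.
\end{enumerate}
\end{Theorem}

For (1) see \cite[Theorem 9.6 and Proposition 9.7]{Simpson}. Items (2) and (3) are proved for $\sGL(r,\C)$ in \cite[\S7]{Simpson} (see Corollaries 7.12 and 7.15 and the proof of Theorem 7.18), and are extended to reductive groups in \cite[\S9]{Simpson}. Item (4) is the usual uniqueness statement \cite{Corlette,SimpsonVHS}: two harmonic metrics on one Higgs bundle, or on one flat bundle, differ by the exponential of a self-adjoint infinitesimal automorphism.

We also use one fact from invariant theory.

\begin{Theorem}[Luna \cite{Luna}]\label{thm:Luna}
Let a complex reductive group act on an affine variety, and let $x$ be fixed by a reductive subgroup $F$. The orbit of $x$ is closed if and only if its orbit under the normalizer of $F$ is closed.
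\end{Theorem}

\subsection{Passing to the real form}

The involution $\theta$ acts on $R$ by
\[(\Pp,\varphi,e)\longmapsto(\theta\Pp,-\theta\varphi,\theta e)~.\]
A fixed point is isomorphic to its image in exactly one way, because framed objects have no automorphisms. This isomorphism is an involution of $\Pp$. Its fixed set is a $\sG_\C^\theta$-subbundle containing $e$, on which $\varphi$ takes values in $\fm_\C$. Conversely, such a subbundle makes the triple a fixed point. The same holds in families.

Let $R_\sG\subset R^\theta$ be the open and closed subset where this subbundle reduces to the identity component $\sH_\C$, and give it the reduced structure. Then $R_\sG$ parameterizes the semi-stable framed $\sG$-Higgs bundles. It is affine over $R\git\sG_\C$, so it has a separated good quotient
\[\Mm=R_\sG\git\sH_\C~.\]
The fibers of $\Mm\to B$ are the moduli spaces of $\sG$-Higgs bundles.

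\begin{Proposition}\label{prop:real}
Holonomy induces a homeomorphism $\Mm|_{B_0}\cong B_0\times\Xx(\Gamma,\sG)$.
\end{Proposition}

\begin{proof}
Set $Z=R_\sG\cap R^{\sU}$. The involution $\theta$ preserves $R^{\sU}$, and it changes the flat connection $\nabla+\varphi-\tau\varphi$ into
\[\theta\nabla-\theta\varphi+\theta\tau\varphi=\sigma(\nabla+\varphi-\tau\varphi)~.\]
By Theorem \ref{thm:Simpson}(2), a point of $R^{\sU}$ is thus fixed by $\theta$ exactly when its holonomy lies in $\sG_\C^\sigma$. For such a point the harmonic metric containing $e$ is $\theta$-invariant, by uniqueness. So the holomorphic $\sG_\C^\theta$-bundle and the flat $\sG_\C^\sigma$-bundle come from one bundle for their common maximal compact subgroup $\sU^\theta$. One of them reduces to the identity component if and only if the other does. Hence
\[\hol(Z)=\{(t,\rho)\in W\ |\ \rho(\Gamma)\subset\sG\}~.\]
We obtain two continuous maps
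\[\Mm|_{B_0}\ \longleftarrow\ Z/\sH\ \longrightarrow\ B_0\times\Xx(\Gamma,\sG)~,\]
and we show that both are closed and bijective.

We first observe that \emph{a point of $R_\sG$ has closed $\sH_\C$-orbit if and only if it has closed $\sG_\C$-orbit.} To see this, apply Theorem \ref{thm:Luna} to $F=\langle\theta\rangle$ inside $\sG_\C\rtimes\langle\theta\rangle$, acting on the preimage of a $\theta$-invariant affine neighborhood in $R\git\sG_\C$. The normalizer of $F$ contains $\sH_\C$ with finite index.

\emph{Both maps are closed.} The set $Z$ is closed in $R^{\sU}$. By Theorem \ref{thm:Simpson}(3), each map becomes proper when followed by the natural map to the corresponding space for $\sG_\C$. As their targets are Hausdorff, both maps are proper, hence closed.

\emph{Both maps are injective.} Points of $Z$ have closed $\sH_\C$-orbits, by the observation. So two points of $Z$ with the same image on the left differ by an element of $\sH_\C$. If they have the same image on the right, their holonomies differ by an element of $\sG$. In either case, \eqref{eq:polar} and Theorem \ref{thm:Simpson}(4) show that they differ by an element of $\sH$.

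\emph{Both maps are surjective.} On the right this follows from Theorem \ref{thm:energy}(1), since $\sG$ acts transitively on the totally geodesic submanifold $\sG/\sH\subset\sG_\C/\sU$. On the left, represent a point of $\Mm|_{B_0}$ by some $x\in R_\sG$ with closed orbit. The set
\[\{k\sU\in\sG_\C/\sU\ |\ k^{-1}x\in R^{\sU}\}\]
is nonempty by the observation and Theorem \ref{thm:Simpson}(1). It is $\theta$-invariant, and it is convex by Theorem \ref{thm:Simpson}(4). Take any of its points and the image of that point under $\theta$. Their midpoint is fixed by $\theta$, so it has the form $\exp(Y)\sU$ with $Y\in i\fh$. Then $\exp(-Y)x$ lies in $Z$ and in the $\sH_\C$-orbit of $x$.
\end{proof}

\begin{Remark}\label{rem:order}
In \cite[\S7.4]{AC} the fixed points of the involution are taken in $R\git\sG_\C$. We take them in $R$ because the maximal locus need not be open in the fixed locus of the quotient. For example, let $j$ be a Fuchsian representation into $\sSO_0(2,1)$. In $\Xx(\Gamma,\sSO(5,\C))$, the maximal representation $j\oplus1\oplus1$ is a limit of representations $j'\oplus1$, with $j'$ quasi-Fuchsian and Zariski dense in $\sSO_0(3,1)$. These are fixed by the involution. But any conjugate of $j'\oplus1$ in $\sSO_0(2,3)$ fixes a positive vector, and so has Toledo number zero.
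\end{Remark}

\subsection{Proof of Theorems \ref{thm:universal} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By Proposition \ref{prop:real}, each chart gives $B_0\times\Xx(\Gamma,\sG)$ the structure of a reduced complex analytic space satisfying (1). The metric on $\sG/\sH$ defines an $\sH_\C$-invariant quadratic form on $\fm_\C$, and the Hopf differential is its value on $\varphi$, up to a constant. This is an $\sH_\C$-invariant morphism from $R_\sG$ to the bundle of quadratic differentials. It descends to $\Mm$, which gives (2).

It remains to compare two charts, with bases $B$ and $B'$. The scheme of isomorphisms between the fibers of the two families is \'etale over both $B$ and $B'$, and the markings embed the overlap $B_0\cap B_0'$ in it as an open set. The construction of $\Mm$ commutes with \'etale base change. So we may assume that the two charts differ only in their sections $\xi$ and $\xi'$.

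The space of semi-stable $\sG$-Higgs bundles framed along both sections is a principal $\sH_\C$-bundle over each of the two spaces $R_\sG$. Its quotient by $\sH_\C\times\sH_\C$ is therefore isomorphic to each of the two spaces $\Mm$. The resulting isomorphism does not change the underlying Higgs bundles, so it is the identity on $(B_0\cap B_0')\times\Xx(\Gamma,\sG)$. Thus the local structures glue.

A mapping class changes only the marking of a chart. So $\MCG(S)$ permutes the charts and acts by biholomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For maximal $\rho$, let $\Sigma_\rho$ be the critical point given by Theorem \ref{thm:unique}. It is the only point where $\Ee_\rho$ attains its minimum. By Theorem \ref{thm:energy}(2), the graph of $\rho\mapsto\Sigma_\rho$ is
\[\mathcal Y=\{(\Sigma,\rho)\in\Teich(S)\times\Xmax(\Gamma,\sG)\ |\ q(\Sigma,\rho)=0\}~.\]
By Theorem \ref{thm:universal}, $\mathcal Y$ is an $\MCG(S)$-invariant complex analytic subspace, and $\mathcal Y\to\Teich(S)$ is holomorphic with the stated fibers. The other projection $\mathcal Y\to\Xmax(\Gamma,\sG)$ is an equivariant continuous bijection. To see that it is a homeomorphism, we check that $\Sigma_\rho$ depends continuously on $\rho$.

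Fix $\rho_0$ and a closed coordinate ball $D\subset\Teich(S)$ centered at $\Sigma_{\rho_0}$. By Theorem \ref{thm:universal}, $q$ is jointly continuous. Integrating it along the radii of $D$ shows that
\[(\Sigma,\rho)\longmapsto\Ee_\rho(\Sigma)-\Ee_\rho(\Sigma_{\rho_0})\]
is continuous on $D\times\Xmax(\Gamma,\sG)$. This function is positive on $\partial D$ for $\rho=\rho_0$, and hence for all $\rho$ near $\rho_0$. For such $\rho$, the minimum of $\Ee_\rho$ on $D$ is attained at an interior point. That point is critical, so $\Sigma_\rho\in D$.

Transporting the complex structure of $\mathcal Y$ to $\Xmax(\Gamma,\sG)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D. Alessandrini and B. Collier, \emph{The geometry of maximal components of the $\mathsf{PSp}(4,\R)$ character variety}, Geom. Topol. \textbf{23} (2019). References are to the 2017 arXiv version.

\bibitem{Baraglia} D. Baraglia, \emph{$G_2$ geometry and integrable systems}, D.Phil. thesis, University of Oxford, 2009.

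\bibitem{BS} F. Bonsante and J.-M. Schlenker, \emph{Maximal surfaces and the universal Teichm\"uller space}, Invent. Math. \textbf{182} (2010).

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010).

\bibitem{Cao} S. Cao, \emph{An analytic construction of the universal moduli space of $\mathrm{SL}_r(\C)$-Higgs bundles}, arXiv:2609.25807.

\bibitem{Collier} B. Collier, \emph{Maximal $\mathrm{Sp}(4,\R)$ surface group representations, minimal immersions and cyclic surfaces}, Geom. Dedicata \textbf{180} (2016).

\bibitem{CTT} B. Collier, N. Tholozan and J. Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019), arXiv:1702.08799.

\bibitem{CTW} B. Collier, J. Toulisse and R. Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

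\bibitem{Corlette} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988).

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem{Donaldson} S. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem{HS} T. Hartnick and T. Strubel, \emph{Cross ratios, translation lengths and maximal representations}, Geom. Dedicata \textbf{161} (2012), arXiv:0908.4101.

\bibitem{Hitchin} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem{LabEnergy} F. Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem{LabCyclic} F. Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. \textbf{185} (2017).

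\bibitem{Luna} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975).

\bibitem{Markovic} V. Markovi\'c, \emph{Uniqueness of minimal diffeomorphisms between surfaces}, Bull. Lond. Math. Soc. \textbf{53} (2021).

\bibitem{RS} R. Richardson and P. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. \textbf{42} (1990).

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982).

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979).

\bibitem{SimpsonVHS} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).

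\bibitem{Simpson} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\bibitem{Toulisse} J. Toulisse, \emph{Higgs bundles, pseudo-hyperbolic geometry and maximal representations}, arXiv:1709.06197.

\bibitem{Wentworth} R. Wentworth, \emph{Energy of harmonic maps and Gardiner's formula}, Contemp. Math. \textbf{432} (2007).

\end{thebibliography}

\end{document}
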